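\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[The evolution of an infinite forest with fires]
{The stochastic evolution of an infinite forest with fires: uniqueness and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Drossel--Schwabl forest-fire model on $\Z^d$ is studied. Trees appear at vacant sites at unit rate. Each tree is struck by lightning at rate $\lambda>0$, which destroys its whole cluster, so the death part of the Kolmogorov operator is unbounded and has infinite range. D\"urre proved that the process exists for every initial configuration without infinite clusters. Whether it is always unique has remained open. We show that it is not, and we find the growth exponent at which uniqueness is lost. If the initial cluster of $x$ has $O(\|x\|^\alpha)$ sites for some $\alpha<1$, then for every $\lambda>0$ the process and the solution of the Fokker--Planck equation are unique. If $d\geq2$ and $\lambda$ is small, there is a configuration with clusters of size $O(\|x\|)$ from which two processes with different laws start. The uniqueness rests on a Ruelle-type bound obeyed by all solutions of the Fokker--Planck equation. This bound also shows that, for every $\lambda>0$, the cluster size has an exponential tail at all positive times and in every stationary state.
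\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1992, B. Drossel and F. Schwabl \cite{DS} proposed a lattice model of a forest that has since become a standard example of self-organized criticality. In its continuous-time version, each site of $\Z^d$ is either vacant or occupied by a tree. A vacant site becomes occupied at rate one. An occupied site is struck by lightning at rate $\lambda>0$, whereupon its whole cluster becomes vacant. The regime of physical interest is that of small $\lambda$. It has been studied rigorously on the line \cite{BJ,BF}, in a mean-field version \cite{RT}, and in the plane \cite{BB,BN}.

Let us identify a configuration with the set $\eta\subset\Z^d$ of its occupied sites. By $C_x(\eta)$ we denote the nearest-neighbor cluster of $\eta$ containing $x$, which is empty for $x\notin\eta$. The Kolmogorov operator of the model is
\begin{align}
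L&=L^++L^-,\label{L}\\
(L^+F)(\eta)&=\sum_{x\notin\eta}[F(\eta\cup x)-F(\eta)],\notag\\
(L^-F)(\eta)&=\lambda\sum_{x\in\eta}[F(\eta\setminus C_x(\eta))-F(\eta)].\notag
\end{align}
The tree at $x$ thus dies at rate $\lambda|C_x(\eta)|$. This rate is unbounded and depends on arbitrarily remote sites, so the usual constructions of interacting particle systems do not apply. For $d=1$ this is harmless, since sites that stay vacant cut the line into finite pieces. For $d\geq2$ it is not clear in advance that \eqref{L} defines an evolution.

D\"urre \cite{D1} proved by compactness that a forest-fire process exists for every $\lambda>0$ and every initial configuration without infinite clusters. He then obtained uniqueness for large $\lambda$ \cite{D2}, and later for all $\lambda>0$ when the initial clusters satisfy a certain spatially uniform bound \cite{D3}. Uniqueness for all initial configurations was left unresolved, and it is recorded as an open question by Stahl \cite{St}.

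The aim of this work is to answer this question. The answer is negative for $d\geq2$ and small $\lambda$, even for uniqueness in law, and the initial clusters in our counterexample grow only linearly with their distance from the origin. We also prove that any smaller power of growth gives uniqueness, for every $\lambda>0$.

Our method comes from the work of Kozitsky and R\"ockner \cite{KR} on a population in $\mathbb{R}^d$ with state-independent immigration and unbounded logistic mortality. They study the Fokker--Planck equation
\begin{equation}\label{FPE}
\mu_t(F)=\mu_0(F)+\int_0^t\mu_s(LF)\,ds,\qquad \mu(F):=\int F\,d\mu,
\end{equation}
and test it against products on which the death term has a definite sign. As a result, \emph{every} solution obeys a Ruelle bound, and uniqueness need only be proved within a small class of states. For \eqref{L}, the death term cannot be dropped altogether, since growth alone produces an infinite cluster in finite time. We use its sign to drop only its long-range part. The remaining part is shown to dominate the growth, by means of a test function that weights each cluster according to its contacts with other clusters.

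The article has three parts. In Sections 2 and 3, we fix the notions and state the results as Theorems \ref{1tm}, \ref{2tm} and \ref{3tm}. In Sections 4 and 5, we locate all solutions of \eqref{FPE} and prove the first two theorems. Section 6 contains the counterexample. A complementary statement for large $\lambda$ is proved in the Appendix. The approach and its relation to earlier work are discussed in subsect.~3.3.

\section{Preliminaries}

We write $\|x\|=\max_i|x_i|$ and $\Lambda_R=\{x\in\Z^d:\|x\|\leq R\}$, whereas \emph{distance} always means the graph distance in $\Z^d$. The letter $\Lambda$ denotes a finite subset of $\Z^d$. For $U\subset\Z^d$, by $|U|$ we denote its cardinality and by $\partial U$ the set of sites at distance one from $U$. We also set $\overline U=U\cup\partial U$.

\subsection{Configurations and clusters}

The set $\Gamma$ of all subsets of $\Z^d$ carries the product topology. A function $F:\Gamma\to\mathbb{R}$ is \emph{local} if it depends only on $\eta\cap\Lambda$ for some $\Lambda$. In that case, the sums in \eqref{L} have finitely many nonzero terms whenever the clusters meeting $\Lambda$ are finite. The absolute values of these terms add up to at most
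\begin{equation}\label{LF}
2\sup|F|\Big(|\Lambda|+\lambda\sum_{x\in\Lambda}|C_x(\eta)|\Big).
\end{equation}
By $L_\Lambda=L_\Lambda^++L^-_\Lambda$ we denote the operator acting on functions of $\xi\subset\Lambda$ that is given by \eqref{L} with both sums restricted to $x\in\Lambda$.

A cluster with at least $n$ sites has a connected subset of $n$ sites through any prescribed site of it. Hence
\begin{equation}\label{loc}
|C_x(\eta)|\geq n\ \text{ and }\ \Lambda\supset x+\Lambda_n\quad\Longrightarrow\quad|C_x(\eta\cap\Lambda)|\geq n.
\end{equation}
We will also use the following standard fact, see, e.g., \cite[Lemma 2.1]{BCKL}.

\begin{proposition}\label{count}
In a graph with degrees at most $D$, $D\geq1$, there are at most $(eD)^n$ connected sets of $n$ vertices that contain a given vertex.
\end{proposition}

\subsection{Tempered configurations and measures}

\begin{definition}\label{tempdf}
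A configuration $\eta$ is tempered if, for some $\alpha\in(0,1)$,
\[
\sup_x\,(1+\|x\|)^{-\alpha}|C_x(\eta)|<\infty.
\]
A probability measure $\mu$ on $\Gamma$ is tempered if, for some $\alpha\in(0,1)$ and all $p\in\N$,
\[
\sup_x\,(1+\|x\|)^{-\alpha p}\mu(|C_x|^p)<\infty.
\]
The sets of such configurations and measures are denoted by $\Gamma_*$ and $\mathcal P_*$, respectively.
\end{definition}

The Dirac measure $\delta_\zeta$ lies in $\mathcal P_*$ for each $\zeta\in\Gamma_*$. By Markov's inequality and the Borel--Cantelli lemma, $\mu(\Gamma_*)=1$ for each $\mu\in\mathcal P_*$. In the same way, $\mu(\Gamma_*)=1$ whenever $\sup_x\mu(|C_x|^p)<\infty$ for a single $p>d$.

\subsection{Clocks and trajectories}

Let $G_x$ and $I_x$, $x\in\Z^d$, be independent Poisson processes with rates $1$ and $\lambda$, respectively. We call them the growth and lightning \emph{clocks}. Discarding a null set, we assume that no two of them ring simultaneously.

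\begin{definition}\label{trdf}
Given a realization of the clocks, a trajectory in $V\subset\Z^d$ is a map $[0,\infty)\ni t\mapsto\eta_t\subset V$ such that each $t\mapsto\one\{x\in\eta_t\}$ is cadlag and, for all $t>0$ and $x\in V$,
\begin{equation}\label{rule}
x\in\eta_t\iff
\begin{cases}
G_x\text{ rings at }t,\text{ or}\\
x\in\eta_{t-}\text{ and no }I_y\text{ with }y\in C_x(\eta_{t-})\text{ rings at }t.
\end{cases}
\end{equation}
A forest-fire process is a process $(\eta_t)$ which is almost surely a trajectory in $\Z^d$, and is such that, for each $t$, the increments of the clocks after $t$ are independent of the joint history of the process and the clocks up to $t$.
\end{definition}

This is the notion used in \cite{D1}. For finite $\Lambda$, each initial state gives exactly one trajectory in $\Lambda$, and this trajectory is the Markov chain generated by $L_\Lambda$. Three properties of all trajectories follow directly from \eqref{rule}.
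\begin{itemize}
\item[(T1)] If $U\subset V$ is finite and $\partial U$ is vacant throughout a time interval, then on this interval $\eta_t\cap U$ evolves as the trajectory in $U$.
\item[(T2)] A finite, possibly empty, cluster $C_x(\eta_t)$ does not change until a clock rings in $\{x\}\cup\overline{C_x(\eta_t)}$.
\item[(T3)] A finite connected occupied set stays occupied until all its sites burn at once. This happens no later than the next lightning in this set.
\end{itemize}

\begin{proposition}\label{mart}
Every forest-fire process satisfies
\[
\lambda\,\EE\int_0^T|C_x(\eta_t)|\,dt\leq1+T,\qquad x\in\Z^d,\ T>0.
\]
Moreover, $F(\eta_t)-\int_0^tLF(\eta_s)\,ds$ is a martingale for each local $F$.
\end{proposition}

\begin{proof}
The number of times $x$ burns in $[0,T]$ is $\sum_y\int_0^T\one\{y\in C_x(\eta_{t-})\}\,dI_y(t)$. It exceeds the number of rings of $G_x$ by at most one. Taking expectations gives the first claim. Next, $F(\eta_t)-F(\eta_0)$ is the sum of its finitely many jumps. By \eqref{rule}, it is thus a sum of integrals of predictable processes against the clocks. By \eqref{LF} and the first claim, their compensators are absolutely summable in $L^1$, and they add up to $\int_0^tLF(\eta_s)\,ds$.
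\end{proof}

\section{The Results}

\subsection{Solutions of the Fokker--Planck equation}

As in \cite{KR}, integrability is made part of the notion of a solution.

\begin{definition}\label{fpdf}
A measurable family $(\mu_t)_{t\geq0}$ of probability measures on $\Gamma$ is a solution of the Fokker--Planck equation if:
\begin{itemize}
\item[(i)] $\int_0^T\mu_t(|C_x|)\,dt<\infty$ for all $x\in\Z^d$ and $T>0$;
\item[(ii)] \eqref{FPE} holds for all local $F$ and all $t\geq0$.
\end{itemize}
\end{definition}

Condition (i) says precisely that $LF$ is integrable for all local $F$, as one sees from \eqref{LF} and the choice $F(\eta)=\one\{x\in\eta\}$. By Proposition \ref{mart}, the one-dimensional marginals of every forest-fire process form a solution.

\begin{theorem}\label{1tm}
Let $d\geq1$ and $\lambda>0$.
\begin{itemize}
\item[(a)] There is $c=c(d,\lambda)>0$ such that every solution of the Fokker--Planck equation, whatever its initial state, satisfies
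\begin{equation}\label{exp}
\mu_t(|C_x|\geq n)\leq3\exp\big(-c\min\{t,1\}^{d^2}n\big),\qquad t>0,\ x\in\Z^d,\ n\in\N.
\end{equation}
\item[(b)] For each $\mu_0\in\mathcal P_*$, there is exactly one solution with initial state $\mu_0$.
\end{itemize}
\end{theorem}

By \eqref{exp}, every solution lies in $\mathcal P_*$ at all positive times. The estimate applies to constant solutions as well. Thus the cluster size has an exponential tail in every stationary state, however small $\lambda$ may be. For the existence of stationary states, see \cite{St}.

\subsection{The process}

\begin{theorem}\label{2tm}
Let $d\geq1$, $\lambda>0$ and $\zeta\in\Gamma_*$. For almost every realization of the clocks, there is exactly one trajectory in $\Z^d$ that starts from $\zeta$. It has the following properties.
\begin{itemize}
\item[(a)] On each bounded space-time set, it coincides for all large $R$ with the trajectory in $\Lambda_R$ started from $\zeta\cap\Lambda_R$. In particular, it is a forest-fire process.
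\item[(b)] It stays in $\Gamma_*$ at all times, and these trajectories, $\zeta\in\Gamma_*$, form a Markov process on $\Gamma_*$.
\end{itemize}
\end{theorem}

The next theorem answers the question raised in the Introduction. It also shows that $\alpha=1$ cannot be admitted in Definition \ref{tempdf}.

\begin{theorem}\label{3tm}
Let $d\geq2$, $b=25(2d+5)$ and $0<\lambda\leq1/(8b^4)$. There is a configuration $\zeta$ satisfying
\[
|C_x(\zeta)|\leq2b^3\|x\|,\qquad x\in\Z^d,
\]
and there are two forest-fire processes $(\eta_t)$ and $(\eta'_t)$, driven by the same clocks and started from $\zeta$, such that for some $x_*\in\Z^d$ and $t_*>0$,
\[
\PP(x_*\in\eta_{t_*})\geq\tfrac34,\qquad\PP(x_*\in\eta'_{t_*})\leq\tfrac14.
\]
In particular, the Fokker--Planck equation has more than one solution with $\mu_0=\delta_\zeta$.
\end{theorem}

Such branching can take place only at time zero. Indeed, by \eqref{exp} every forest-fire process is almost surely in $\Gamma_*$ at any given time $s>0$, and from then on Theorem \ref{2tm} applies.

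Some restriction on $\lambda$ in Theorem \ref{3tm} is necessary, as the following statement shows. It is in the spirit of \cite{D2,D3} and is included only for completeness.

\begin{proposition}\label{large}
Let $\lambda>2d(2d+1)$ and let $\zeta$ have no infinite cluster. Then almost surely there is exactly one trajectory in $\Z^d$ that starts from $\zeta$.
\end{proposition}

\subsection{The plan of the proofs and comments}

\subsubsection{Concerning Theorems \ref{1tm} and \ref{2tm}}

A cluster $C$ burns at rate $\lambda|C|$, but it may merge with clusters of comparable size at a rate of order $|C|$. For small $\lambda$, this prevents $\sum_C|C|^p$ from being a Lyapunov function. However, $C$ can merge only with clusters close to it, and these burn too. We therefore multiply $|C|$ by the exponential of its number of contacts per site, and let each fire pay for the mergers it prevents. This yields Lemma \ref{lyap}, the main new estimate.

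The resulting test function decreases whenever a cluster is removed. Hence fires entering a box from outside contribute with a favorable sign. For products over disjoint boxes we obtain a triangular system of inequalities, and thus a Ruelle bound for all solutions (Lemma \ref{ruelle}). A Peierls argument turns it into \eqref{exp}.

Lemma \ref{lyap} also shows that, up to a small power of $R$, the clusters in $\Lambda_R$ at a time $t\leq1$ exceed neither $1/t$ nor the largest initial cluster. We deduce that an influence cannot travel much farther than the size of that initial cluster (Lemma \ref{local}). This is the origin of the exponent one.

\subsubsection{Concerning Theorem \ref{3tm}}

The clusters of $\zeta$ are indexed by a binary tree, and children are much larger than their parent. A child that survives until it is joined to its parent soon sets the parent on fire. A child that has burnt earlier does not. Each cluster thus computes the logical NOR of its children, with a small probability of error. Deeper levels act at geometrically shorter times, so the whole tree is evaluated in finite time. If the tree is cut at level $n$, the root remembers the parity of $n$, uniformly in $n$.

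\subsubsection{Relation to earlier work}

The strategy of first locating all solutions of \eqref{FPE}, by means of product test functions and the sign of $L^-$, is that of \cite[Sect.~4]{KR}. There, uniqueness is then deduced from the equations for correlation functions. We use instead a short-time percolation argument, which goes back to Harris \cite{H} and was applied to forest fires in \cite{D2}.

The closest earlier result is in D\"urre's thesis \cite{D3}, which covers all graphs of bounded degree. He considers the probability that $|C_x|>m$ conditioned on finitely many other clusters. He shows that at positive times it tends to zero uniformly as $m\to\infty$, and he proves uniqueness when it is initially small enough for some $m$, uniformly in $x$. In contrast, Theorem \ref{2tm} allows deterministic configurations with unbounded clusters, up to the optimal exponent. We are not aware of an earlier proof of an exponential tail for small $\lambda$ and $d\geq2$.

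The fact that a tree of unreliable gates can preserve a bit goes back to von Neumann \cite{vN}; see also \cite{EP}. A related phenomenon is known for frozen percolation on the binary tree, which is not determined by its driving variables \cite{RST}.

Our results do not decide what happens for arbitrary initial configurations when $\lambda$ lies between the thresholds of Theorem \ref{3tm} and Proposition \ref{large}. They also give no useful bound on the constant in \eqref{exp} as $\lambda\to0$.

\section{A Priori Properties of the Solutions}

\subsection{The test functions}

Let $\Delta=2d^2$, which is the number of sites at distance two from a given site. For disjoint finite sets $U$ and $U'$, let $r(U,U')$ be the number of pairs $(x,x')\in U\times U'$ at distance two. It is symmetric, additive in each argument, and at most $\Delta|U|$.

Fix $p\in\N$, and let $\theta\geq1$ be a parameter. For a finite configuration $\xi$ and a nonempty $U\subset\xi$, we set
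\begin{equation}\label{W}
W_\xi(U)=|U|\exp\Big(\theta\,\frac{r(U,\xi\setminus U)}{|U|}\Big),\qquad
\Phi(\xi)=\sum_CW_\xi(C)^p,
\end{equation}
where $C$ runs over the clusters of $\xi$. With $K=e^{\theta\Delta}$, we have
\begin{equation}\label{W1}
|U|\leq W_\xi(U)\leq K|U|.
\end{equation}
If $D$ is a cluster of $\xi$, then
\begin{equation}\label{sign}
\Phi(\xi)-\Phi(\xi\setminus D)=W_\xi(D)^p+\sum_{C\neq D}W_\xi(C)^p\big(1-e^{-p\theta r(C,D)/|C|}\big)\geq0.
\end{equation}

\begin{lemma}\label{lyap}
There are $\theta\geq1$ and $\varkappa>0$, depending only on $d$, $\lambda$ and $p$, such that for all $\Lambda$, all $\xi\subset\Lambda$ and all $u\in(0,1]$,
\begin{equation}\label{drift}
pu^{p-1}\Phi(\xi)+u^p(L_\Lambda\Phi)(\xi)\leq\varkappa|\Lambda|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $A\geq1$ such that, for all nonnegative $z_0,\dots,z_{2d}$,
\begin{equation}\label{elem}
(z_0+z_1+\cdots+z_{2d})^p\leq\Big(1+\frac\lambda{4d}\Big)z_0^p+A(z_1^p+\cdots+z_{2d}^p).
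\end{equation}
Then choose $\theta\geq1$ such that
\begin{equation}\label{theta}
\lambda\sqrt\theta\geq A(1+\Delta).
\end{equation}
We write $W$ for $W_\xi$. An unordered pair $\{C,D\}$ of distinct clusters of $\xi$ is called \emph{weak} if $\theta r(C,D)\leq\Delta\max\{|C|,|D|\}$, and \emph{strong} otherwise. Put
\[
\Sigma_1=\sum_C|C|\,W(C)^p,\qquad
\Sigma_2=\sum_{\{C,D\}\ \mathrm{weak}}r(C,D)\min\{W(C),W(D)\}^p.
\]

\emph{The death part.} Each cluster $D$ is removed at rate $\lambda|D|$, so the first term in \eqref{sign} contributes $\lambda\Sigma_1$ to $-L_\Lambda^-\Phi$. Consider a weak pair with $|D|\leq|C|$, and let $r=r(C,D)$. Then both $\theta r/|C|$ and $r/|D|$ lie in $[0,\Delta]$, where $1-e^{-z}\geq z/(1+\Delta)$. Since $p,\theta\geq1$, the contribution of this pair to $-L^-_\Lambda\Phi$ is
\begin{align*}
&\lambda|D|W(C)^p\big(1-e^{-p\theta r/|C|}\big)+\lambda|C|W(D)^p\big(1-e^{-p\theta r/|D|}\big)\\
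&\qquad\geq\frac{\lambda r}{1+\Delta}\Big(\theta\frac{|D|}{|C|}+\frac{|C|}{|D|}\Big)\min\{W(C),W(D)\}^p.
\end{align*}
The bracket is at least $2\sqrt\theta$, and the contributions of strong pairs are nonnegative. By \eqref{theta},
\begin{equation}\label{minus}
L^-_\Lambda\Phi\leq-\lambda\Sigma_1-2A\Sigma_2.
\end{equation}

\emph{The growth part.} We use Jensen's inequality in the form
\begin{equation}\label{jensen}
\Big(\sum_iw_i\Big)\exp\Big(\theta\frac{\sum_ia_i}{\sum_iw_i}\Big)\leq\sum_iw_ie^{\theta a_i/w_i},\qquad w_i>0.
\end{equation}
Take $y\in\Lambda\setminus\xi$, and let $C'$ be the cluster of $y$ in $\xi'=\xi\cup y$. If $C'=\{y\}$, then $W_{\xi'}(C')^p\leq K^p$. Otherwise, let $C_1,\dots,C_m$, $m\leq2d$, be the clusters of $\xi$ adjacent to $y$, numbered so that $W(C_1)$ is the largest weight. Let $S$ and $S'$ be the sets of those $i\geq2$ for which $\{C_1,C_i\}$ is strong and weak, respectively. Set $U=C_1\cup\bigcup_{i\in S}C_i$.

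We claim that $W(U)\leq W(C_1)$. This is trivial if $S$ is empty. Otherwise,
\[
r(U,\xi\setminus U)\leq\sum_{i\in S\cup\{1\}}r(C_i,\xi\setminus C_i)-2\sum_{i\in S}r(C_1,C_i),
\]
while
\[
2\theta\sum_{i\in S}r(C_1,C_i)\geq\Delta\sum_{i\in S}(|C_1|+|C_i|)\geq\Delta|U|.
\]
Hence \eqref{jensen} gives $W(U)\leq2de^{-\Delta}W(C_1)\leq W(C_1)$, as claimed.

The cluster $C'$ is the disjoint union of $U$, the $C_i$ with $i\in S'$, and $\{y\}$. Moreover,
\[
r(C',\xi'\setminus C')\leq r(U,\xi\setminus U)+\sum_{i\in S'}r(C_i,\xi\setminus C_i)+\Delta.
\]
Applying \eqref{jensen} again, we get $W_{\xi'}(C')\leq W(C_1)+\sum_{i\in S'}W(C_i)+K$. By \eqref{elem},
\begin{equation}\label{merge}
W_{\xi'}(C')^p-\sum_{i=1}^mW(C_i)^p\leq\frac\lambda{4d}W(C_1)^p+A\sum_{i\in S'}W(C_i)^p+AK^p.
\end{equation}
Here $W(C_i)=\min\{W(C_1),W(C_i)\}$. A cluster $C$ is adjacent to at most $2d|C|$ sites. Two clusters $C$ and $D$ have at most $2r(C,D)$ common adjacent sites, because two sites at distance two have at most two common neighbors. Therefore, after summing over $y$, the formation of $C'$ contributes at most $\frac\lambda2\Sigma_1+2A\Sigma_2+AK^p|\Lambda|$ to $L^+_\Lambda\Phi$.

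A cluster $D$ not adjacent to $y$ remains a cluster of $\xi'$. By convexity of the exponential, its term in $\Phi$ increases by
\[
W(D)^p\big(e^{p\theta r(D,\{y\})/|D|}-1\big)\leq K^pW(D)^p\,\frac{r(D,\{y\})}{\Delta|D|}.
\]
The sum of these increments over $y$ and $D$ is at most $K^p\Phi(\xi)$. Together with \eqref{minus}, this yields
\[
L_\Lambda\Phi\leq-\frac\lambda2\Sigma_1+K^p\Phi+AK^p|\Lambda|.
\]

\emph{Conclusion.} With $B=p+K^p$, the left-hand side of \eqref{drift} is now at most
\[
u^p\sum_CW(C)^p\Big(\frac Bu-\frac\lambda2|C|\Big)+AK^p|\Lambda|.
\]
Only clusters with $u|C|<2B/\lambda$ contribute positively. By \eqref{W1}, each of them contributes at most $BK^p(2B/\lambda)^{p-1}|C|$. Since $\sum_C|C|\leq|\Lambda|$, the lemma follows.
\end{proof}

From now on, $\theta$, $K$ and $\varkappa$ are those of Lemma \ref{lyap} for the value of $p$ in use.

\subsection{The Ruelle bound}

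We set $\Phi_\Lambda(\eta)=\Phi(\eta\cap\Lambda)$, which is a nonnegative local function on $\Gamma$.

\begin{lemma}\label{ruelle}
Let $V_1,\dots,V_n$ be disjoint finite sets, and let $F=\Phi_{V_1}\cdots\Phi_{V_n}$. For each $\eta$ without infinite clusters,
\begin{equation}\label{prod}
(LF)(\eta)\leq\sum_{i=1}^n(L_{V_i}\Phi)(\eta\cap V_i)\prod_{j\neq i}\Phi_{V_j}(\eta).
\end{equation}
Consequently, every solution of the Fokker--Planck equation satisfies
\begin{equation}\label{RB}
\mu_t(\Phi_{V_1}\cdots\Phi_{V_n})\leq\big(\varkappa\min\{t,1\}^{1-p}\big)^n|V_1|\cdots|V_n|,\qquad t>0.
\end{equation}
\end{lemma}

\begin{proof}
A new tree changes at most one factor of $F$, so the growth parts of the two sides of \eqref{prod} are equal. A lightning at $x\in\eta$ removes from each $\eta\cap V_j$ a union of clusters of $\eta\cap V_j$. By \eqref{sign}, no factor of $F$ increases. If $x$ lies in none of the $V_j$, we drop the corresponding term of $L^-F$. If $x\in V_i$, then $C_x(\eta\cap V_i)$ is among the removed clusters, and we obtain an upper bound by removing this cluster alone. This proves \eqref{prod}.

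By item (i) of Definition \ref{fpdf}, for almost all $t$ the measure $\mu_t$ is carried by configurations without infinite clusters. For $t\in[0,1]$ and $J\subset\{1,\dots,n\}$, set
\[
k_t(J)=t^{p|J|}\mu_t\Big(\prod_{j\in J}\Phi_{V_j}\Big).
\]
These functions are absolutely continuous, $k_t(\varnothing)=1$, and $k_0(J)=0$ for $J\neq\varnothing$. By \eqref{FPE}, \eqref{prod} and \eqref{drift} with $u=t$,
\[
\frac d{dt}k_t(J)\leq\varkappa\sum_{i\in J}|V_i|\,k_t(J\setminus i)
\]
for almost all $t$. Induction on $|J|$ gives $k_t(J)\leq\prod_{i\in J}(\varkappa t|V_i|)$, which is \eqref{RB} for $t\leq1$. For $t>1$, we apply this to the solution $s\mapsto\mu_{t-1+s}$.
\end{proof}

\subsection{Locating the solutions}

\begin{proof}[Proof of Theorem \ref{1tm}(a)]
Take $p=d+1$ and $u=\min\{t,1\}$. For $\ell\in\N$ and $z\in\Z^d$, let
\[
Q_z=\ell z+\{0,\dots,\ell-1\}^d,\qquad Q_z^*=Q_z+\Lambda_\ell.
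\]
Then $|Q_z^*|=(3\ell)^d$, and the cubes $Q_z^*$ with distinct indices congruent modulo $3$ are disjoint. Call $z$ \emph{bad} if $\Phi_{Q_z^*}(\eta)\geq\ell^p$. By \eqref{RB} and Markov's inequality, $m$ distinct congruent indices are all bad with $\mu_t$-probability at most $\delta^m$, where
\[
\delta=3^d\varkappa u^{-d}/\ell.
\]
We take $\ell=\lceil c_0u^{-d}\rceil$, with $c_0=c_0(d,\lambda)\geq1$ so large that $2de\,\delta^{1/3^d}\leq e^{-1}$.

Suppose that $|C_x(\eta)|\geq m\ell^d$ for some $m\in\N$. The indices of the cubes $Q_z$ that meet $C_x(\eta)$ form a connected set with at least $m$ elements. All of them are bad, by \eqref{loc} and \eqref{W1}. Hence there is a connected set of exactly $m$ bad indices containing the index of the cube of $x$. At least $m/3^d$ of its elements are congruent to each other. Proposition \ref{count} now gives
\[
\mu_t(|C_x|\geq m\ell^d)\leq(2de)^m\delta^{m/3^d}\leq e^{-m}.
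\]
Thus $\mu_t(|C_x|\geq n)\leq e^{1-n/\ell^d}$ for all $n$, and \eqref{exp} follows with $c=(2c_0)^{-d}$.
\end{proof}

\section{The Evolution of Tempered States}

\subsection{Auxiliary finite systems}

\begin{lemma}\label{local}
Let $\alpha\in(0,1)$, $T>0$ and $q\in\N$. There is a constant $c_1$ with the following property. Let $R\in\N$, and let $(\xi_t)$ be the trajectory in $\Lambda_R$ started from a given configuration $\xi_0$ whose clusters have at most $R^\alpha$ sites. Then, on an event of probability at least $1-c_1R^{-q}$:
\begin{itemize}
\item[(i)] for all $t\leq T$, the clusters of $\xi_t$ have at most $c_1R^{(1+\alpha)/2}$ sites;
\item[(ii)] every trajectory $(\eta_t)$ in any $V\supset\Lambda_R$ with $\eta_0\cap\Lambda_R=\xi_0$ agrees with $(\xi_t)$ on $\Lambda_{R/2}$ for all $t\leq T$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider large $R$. Put $n=\lceil R^{(1-\alpha)/4}\rceil$ and $u_t=\min\{t+R^{-\alpha},1\}$. Define
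\[
t_0=0,\qquad m_j=\frac n{u_{t_j}},\qquad t_{j+1}=t_j+\frac1{64d^2m_j},
\]
and let $J$ be the first index with $t_J\geq T$. Each step multiplies $t_j+R^{-\alpha}$ by $1+1/(64d^2n)$ until this quantity reaches $1$. After that, the steps have length $1/(64d^2n)$. Hence $J=O(n\ln R)$.

By \eqref{W1}, $u_0^p\Phi(\xi_0)\leq K^p|\Lambda_R|$. Then \eqref{drift} gives
\[
\EE[u_t^p\Phi(\xi_t)]\leq(K^p+\varkappa t)|\Lambda_R|.
\]
Therefore, for $j<J$,
\begin{equation}\label{bad1}
\PP(\xi_{t_j}\text{ has a cluster with more than }m_j\text{ sites})\leq(K^p+\varkappa T)|\Lambda_R|\,n^{-p}.
\end{equation}

Condition on a value of $\xi_{t_j}$ with no such cluster. Call a site $y\in\Lambda_R\setminus\xi_{t_j}$ \emph{new} if $G_y$ rings in $(t_j,t_{j+1}]$, and let $\hat\xi_j$ be the union of $\xi_{t_j}$ and the new sites. Link two sites of $\Lambda_R\setminus\xi_{t_j}$ if they are adjacent to each other or to the same cluster of $\xi_{t_j}$. The resulting graph has degrees at most $2d+4d^2m_j\leq6d^2m_j$. Its vertices are new independently, each with probability at most $1/(64d^2m_j)$. By Proposition \ref{count}, it contains a connected set of $n$ new sites with probability at most
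\begin{equation}\label{bad2}
|\Lambda_R|(6e/64)^n\leq|\Lambda_R|2^{-n}.
\end{equation}
The new sites in any one cluster of $\hat\xi_j$ are connected in this graph. So, outside the events estimated in \eqref{bad1} and \eqref{bad2}, each cluster of $\hat\xi_j$ has at most
\[
n(1+2dm_j)\leq N:=3dn^2R^\alpha
\]
sites. If $p$ is chosen large enough, this holds for all $j<J$ with probability $1-O(R^{-q})$. We work on this event. Since $\xi_t\subset\hat\xi_j$ for $t\in[t_j,t_{j+1}]$, claim (i) follows.

To prove (ii), suppose that $\eta_{t_j}$ and $\xi_{t_j}$ agree on $\Lambda_\rho$ for some $\rho\leq R$. Then the sites of $\Lambda_\rho\setminus\hat\xi_j$ are vacant in both trajectories throughout $[t_j,t_{j+1}]$. If $x\in\hat\xi_j\cap\Lambda_{\rho-N}$, the cluster $U=C_x(\hat\xi_j)$ satisfies $\overline U\subset\Lambda_\rho$ and $\partial U\cap\hat\xi_j=\varnothing$. By (T1), the two trajectories agree on $U$ during this interval. Thus they agree on $\Lambda_{\rho-N}$ during $[t_j,t_{j+1}]$. By induction, they agree on $\Lambda_{R-JN}$ during $[0,T]$. It remains to note that
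\[
JN=O\big(R^{\alpha+3(1-\alpha)/4}\ln R\big)=o(R).\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{2tm}}

Let $\xi^R$ be the trajectory in $\Lambda_R$ started from $\zeta\cap\Lambda_R$. Since $\zeta\in\Gamma_*$, Lemma \ref{local} applies to $\xi^R$ for some $\alpha<1$ and all large $R$. Take $q=2$. By the Borel--Cantelli lemma, almost surely, for each $T\in\N$, claims (i) and (ii) hold for all large $R$.

For such $R$, claim (ii) shows that all $\xi^{R'}$ with $R'\geq R$ agree with $\xi^R$ on $\Lambda_{R/2}\times[0,T]$. So does every trajectory in $\Z^d$ started from $\zeta$. Hence $\xi^R$ stabilizes to a limit $(\eta_t)$, and this limit is the only possible trajectory.

If $x\in\Lambda_{R/4}$ and $R$ is large, then by (i) the set $\overline{C_x(\xi^R_t)}$ lies in $\Lambda_{R/2}$ for all $t\leq T$. Therefore $C_x(\eta_t)=C_x(\xi_t^R)$, and likewise at $t-$. It follows that $(\eta_t)$ satisfies \eqref{rule}, and also that
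\[
\sup_{t\leq T}|C_x(\eta_t)|=O\big((1+\|x\|)^{(1+\alpha)/2}\big).
\]
Thus $(\eta_t)$ is a trajectory, and it stays in $\Gamma_*$.

As a limit of the $\xi^R_t$, the configuration $\eta_t$ is a jointly measurable function of $\zeta$ and of the clocks up to time $t$. Hence $(\eta_t)$ is a forest-fire process. Finally, $(\eta_{s+t})_{t\geq0}$ is a trajectory for the clocks shifted by $s$. It starts from $\eta_s\in\Gamma_*$, which is independent of these shifted clocks. By uniqueness, it is almost surely the trajectory constructed above from these data. This is the Markov property.\hfill$\square$

\subsection{The proof of Theorem \ref{1tm}(b)}

Since $\mu_0(\Gamma_*)=1$, existence follows from Theorem \ref{2tm} and Proposition \ref{mart}. To prove uniqueness, let $(\mu_t)$ be any solution with initial state $\mu_0$. Fix $T>0$, let $\alpha$ be the exponent of $\mu_0$ in Definition \ref{tempdf}, and take $\beta\in(\alpha,1)$.

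By \eqref{W1}, $\Phi_\Lambda\leq K^p\sum_{x\in\Lambda}|C_x|^p$. By \eqref{prod} and \eqref{drift} with $u=1$, we have $L\Phi_\Lambda\leq\varkappa|\Lambda|$. Hence, for each $p$,
\[
\sup_{t\leq T}\mu_t(\Phi_{\Lambda_R})=O(R^{d+\alpha p}).
\]
Let $M_R(\eta)=\max_{x\in\Lambda_{2R}}|C_x(\eta)|$, and let $n\geq R^\beta$ be an integer. By \eqref{loc}, $M_R\geq n$ implies $\Phi_{\Lambda_{2R+n}}\geq n^p$. Since $2R+n\leq3n^{1/\beta}$, we get
\[
\sup_{t\leq T}\mu_t(M_R\geq n)=O\big(n^{d/\beta-(1-\alpha/\beta)p}\big),
\]
uniformly in $R$. As $p$ is arbitrary, it follows that for every $q\in\N$,
\begin{equation}\label{tail}
\sup_{t\leq T}\mu_t\big(M_R\one\{M_R>R^\beta\}\big)=O(R^{-q}).
\end{equation}

Now let $F$ be local with $|F|\leq1$, and let $R$ be so large that $F$ depends only on $\eta\cap\Lambda_{R/2}$. Put $\Lambda=\Lambda_{2R}$ and $F_s=e^{(T-s)L_\Lambda}F$. We regard $F_s$ and $L_\Lambda F_s$ as local functions of $\eta$, through $\xi=\eta\cap\Lambda$. The map $s\mapsto F_s$ is smooth and takes values in a finite-dimensional space. Therefore \eqref{FPE} yields
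\begin{equation}\label{dual}
\mu_T(F)-\mu_0(e^{TL_\Lambda}F)=\int_0^T\mu_s(LF_s-L_\Lambda F_s)\,ds,
\end{equation}
where
\[
(LF_s-L_\Lambda F_s)(\eta)=\lambda\sum_{x\in\eta}\big[F_s(\xi\setminus C_x(\eta))-F_s(\xi\setminus C_x(\xi))\big].
\]
A term of this sum vanishes unless $C_x(\eta)$ meets both $\Lambda$ and its complement. So there are at most $|\Lambda|M_R$ nonzero terms, each of modulus at most $2$.

Suppose that $M_R\leq R^\beta$. Then a cluster meeting both $\Lambda$ and its complement is disjoint from $\Lambda_R$. Hence both arguments of $F_s$ have the same restriction $\eta\cap\Lambda_R$ to $\Lambda_R$, and the clusters of this restriction have at most $R^\beta$ sites. Apply Lemma \ref{local}(ii) with $\beta$ in place of $\alpha$ and with $V=\Lambda$. It shows that each term is $O(R^{-q})$, uniformly in $s$ and $\eta$.

In view of \eqref{tail}, the right-hand side of \eqref{dual} is thus $O(R^{d+1-q})$ for every $q$. Consequently,
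\[
\mu_T(F)=\lim_{R\to\infty}\mu_0\big(e^{TL_{\Lambda_{2R}}}F\big).
\]
The limit depends only on $\mu_0$, and local functions determine measures on $\Gamma$. This completes the proof.\hfill$\square$

\section{Two Evolutions with the Same Initial State}

In this section, $d$, $b$ and $\lambda$ are as in Theorem \ref{3tm}.

\subsection{The initial configuration}

Fix an even integer $\ell\geq100d^2/\lambda^2$. For $k\geq0$, set
\[
\ell_k=\ell b^{3k},\qquad g_k=\lceil b\lambda\ell_{k+1}\rceil,\qquad s_k=\frac b{\lambda\ell_{k+1}}.
\]
Since $\lambda\ell\geq100$ and $8b^4\lambda\leq1$, we have
\begin{equation}\label{par}
b\lambda\ell_{k+1}\leq g_k\leq2b\lambda\ell_{k+1}\leq\frac{\ell_k}4,\qquad 4\cdot2^k\leq\frac{\ell_k}4,\qquad s_1\leq\frac1{100}.
\end{equation}
The vertices of the binary tree are the pairs $v=(k,j)$ with $k\geq0$ and $0\leq j<2^k$. We call $k$ the level of $v$. The children of $v$ are $(k+1,2j)$ and $(k+1,2j+1)$, and the root is $o=(0,0)$.

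We identify $\Z^2$ with a coordinate plane of $\Z^d$. For $v=(k,j)$, let $S_v\subset\Z^2$ be the lattice path formed by the three straight pieces that successively join the points
\[
(\ell_k-g_k+1,\,4j-2),\quad\Big(\frac{\ell_{k+1}}2-4j,\,4j-2\Big),\quad\Big(\frac{\ell_{k+1}}2-4j,\,8j\Big),\quad(\ell_{k+1},\,8j).
\]
We also define the \emph{gap}
\[
J_v=\{\ell_k-g_k+1,\dots,\ell_k\}\times\{4j-2+(-1)^j\}\subset\partial S_v.
\]

\begin{lemma}\label{geom}
Let $v$ be a vertex of level $k$.
\begin{itemize}
\item[(a)] We have $\ell_{k+1}/2\leq|S_v|\leq\ell_{k+1}$, and $\|x\|\geq\ell_k/2$ for all $x\in S_v$.
\item[(b)] If $w$ is the parent of $v$, then $S_v$ and $S_w$ are at distance two, and $\partial S_v\cap\partial S_w=J_v$.
\item[(c)] If $w\neq v$ is neither the parent nor a child of $v$, then $S_v$ and $S_w$ are at distance at least three.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|S_v|=\ell_{k+1}-\ell_k+g_k+4j+2$, claim (a) follows from \eqref{par}.

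Consider two paths of level $k$, with indices $j<j'$. The first piece of path $j$ lies at least $4$ below all of path $j'$. The last piece of path $j'$ lies at least $8$ above all of path $j$. The last two pieces of path $j$ lie at least $4$ to the right of the first two pieces of path $j'$. Hence these paths are at distance at least four.

Paths whose levels differ by two or more are at distance at least three, by \eqref{par} and a comparison of first coordinates.

Finally, two sites of levels $k-1$ and $k$ within distance two must have first coordinates in $[\ell_k-g_k-1,\ell_k+2]$. By \eqref{par}, this strip meets only the last pieces of the paths $(k-1,i)$ and the first pieces of the paths $(k,j)$. Their heights are $8i$ and $4j-2$. These heights differ by $2$ if $j\in\{2i,2i+1\}$, and by at least $6$ otherwise. In the former case, the common adjacent sites are those lying between the two pieces, and they form $J_{(k,j)}$.
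\end{proof}

Let $\zeta$ be the union of all $S_v$, and let $\zeta^n$ be the union of those of level at most $n$. By Lemma \ref{geom}, the clusters of $\zeta$ are exactly the sets $S_v$, and $|C_x(\zeta)|\leq2b^3\|x\|$ for all $x$.

\subsection{The truncated systems}

Each $\zeta^n$ is finite, so by Theorem \ref{2tm} it gives rise to a unique forest-fire process $(\eta^n_t)$ on $\Z^d$. All these processes are driven by the same clocks. Fix $x_*\in S_o$ and set $t_*=s_1$.

\begin{lemma}\label{parity}
The probability $\PP(x_*\in\eta^n_{t_*})$ is at least $3/4$ for even $n$, and at most $1/4$ for odd $n$.
\end{lemma}

\begin{proof}
For a vertex $v$ of level $k$, let $\tau_v$ be the time of the first growth ring in $J_v$. Let $\sigma_v$ and $\bar\sigma_v\leq\sigma_v$ be the times of the first lightning in $S_v$ and in $\overline{S_v}$, respectively. Define
\[
H_v=\{s_{k+1}<\tau_v<\bar\sigma_v\}\cap\{\sigma_v\leq s_k\}.
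\]
By \eqref{par} and Lemma \ref{geom}(a),
\begin{equation}\label{good}
\PP(H_v^c)\leq g_ks_{k+1}+\frac{\lambda|\overline{S_v}|}{g_k}+e^{-\lambda|S_v|s_k}
\leq\frac2b+\frac{2d+1}b+e^{-b/2}\leq\frac1{25}.
\end{equation}
Next, let $E$ be the following event: for every $k$ and every $v$ of level $k$, there are no adjacent sites $y\in\partial S_v$ and $z$ whose growth clocks both ring in $[0,s_k]$. Then
\begin{equation}\label{E}
\PP(E^c)\leq\sum_{k\geq0}2^k\,4d^2\ell_{k+1}s_k^2=\frac{4d^2}{\lambda^2\ell b}\sum_{k\geq0}\Big(\frac2{b^3}\Big)^k\leq\frac1{100}.
\end{equation}

Fix $n$, and call a vertex of level $k\leq n$ even or odd according to the parity of $n-k$. For $v$ of level $n$, set $A_v=H_v$. For $v$ of a smaller level, with children $w$ and $w'$, set
\[
A_v=\begin{cases}
H_v\cap A_w\cap A_{w'},& v\text{ even},\\
H_v\cap(A_w\cup A_{w'}),& v\text{ odd}.
\end{cases}
\]
The event $A_w$ depends only on the clocks in the sets $\overline{S_{v'}}$, where $v'$ is $w$ or a descendant of $w$. By Lemma \ref{geom}(c), the events $A_w$ and $A_{w'}$ are therefore independent. Starting from level $n$ and using \eqref{good}, we obtain by induction
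\begin{equation}\label{rec}
\PP(A_v^c)\leq\frac1{25}+2\cdot\frac2{25}=\frac15\quad(v\text{ even}),\qquad
\PP(A_v^c)\leq\frac1{25}+\Big(\frac15\Big)^2=\frac2{25}\quad(v\text{ odd}).
\end{equation}

Let $T_v$ be the first time at which a site of $S_v$ is vacant in $\eta^n$. By (T3), all of $S_v$ burns at $T_v$, and $T_v\leq\sigma_v$. Since $T_v$ is a lightning time, it differs from every $\tau_w$. We claim that, for $v$ of level $k\leq n$, on $E\cap A_v$ one has
\begin{equation}\label{gate}
T_v>\tau_v\quad(v\text{ even}),\qquad T_v\leq s_{k+1}\quad(v\text{ odd}).
\end{equation}
The proof is again by induction, starting from level $n$.

Let $v$ be odd. Then $A_w$ occurs for some child $w$, so $\tau_w<T_w\leq\sigma_w\leq s_{k+1}$. If $T_v<\tau_w$, we are done. Otherwise, at time $\tau_w$ both $S_v$ and $S_w$ are fully occupied and are joined by a tree in $J_w$. By (T3), they burn together, and hence $T_v=T_w\leq s_{k+1}$.

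Let $v$ be even, and suppose that $T_v<\tau_v$. Then $T_v<\bar\sigma_v\leq s_k$, so the lightning that burns $S_v$ strikes outside $\overline{S_v}$. Hence $\eta^n_{T_v-}$ contains a site $y\in\partial S_v$ and a site $z\notin\overline{S_v}$ adjacent to $y$. The site $y$ is vacant at time zero, so $G_y$ rang before $T_v$. On $E$, the clock $G_z$ did not. Thus $z$ has been occupied throughout $[0,T_v)$. This means that $z\in S_w$ for some $w\neq v$ of level at most $n$, and that $T_w\geq T_v$. By Lemma \ref{geom}, only two cases are possible.
\begin{itemize}
\item The vertex $w$ is the parent of $v$, and $y\in J_v$. Then $\tau_v<T_v$, contrary to the assumption.
\item The vertex $w$ is a child of $v$, and $y\in J_w$. This requires $k<n$. Then $A_w$ occurs, and the induction hypothesis gives $s_{k+2}<\tau_w<T_v\leq T_w\leq s_{k+2}$, which is absurd.
\end{itemize}
This proves \eqref{gate}.

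If $n$ is even, then on $E\cap A_o$ we have $T_o>\tau_o>s_1$, and hence $x_*\in\eta^n_{t_*}$. By \eqref{E} and \eqref{rec}, this event has probability at least $1-\frac1{100}-\frac15>\frac34$. If $n$ is odd, then on $E\cap A_o$ we have $T_o\leq s_1$, so $x_*\notin\eta^n_{t_*}$ unless $G_{x_*}$ rings in $[0,s_1]$. Thus
\[
\PP(x_*\in\eta^n_{t_*})\leq\frac1{100}+\frac2{25}+s_1<\frac14.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{3tm}}

It remains to pass to the limit along even and odd $n$. We do this by compactness, as in the existence proof of \cite{D1}.

\emph{Tightness.} We first show that, for fixed $x$ and $T$, the random variables
\[
M^n_{x,T}=\sup_{t\leq T}|C_x(\eta^n_t)|,\qquad n\in\N,
\]
are tight. They are finite by the proof of Theorem \ref{2tm}. Take $p=d+1$ and $\Lambda=x+\Lambda_m$. By Proposition \ref{mart}, \eqref{prod} and \eqref{drift}, the process
\[
\min\{t,1\}^p\,\Phi_\Lambda(\eta_t^n)+\varkappa|\Lambda|(T-t),\qquad t\in[0,T],
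\]
is a nonnegative supermartingale. For $\varepsilon\in(0,1)$, the maximal inequality and \eqref{loc} give
\[
\PP\Big(\sup_{\varepsilon\leq t\leq T}|C_x(\eta^n_t)|\geq m\Big)\leq\frac{\varkappa T(2m+1)^d}{(\varepsilon m)^{d+1}}.
\]
The cluster $C_x(\zeta^n)$ is either empty or equal to $C_x(\zeta)$. By (T2), it does not change on $[0,\varepsilon]$ unless a clock rings in the finite set $\{x\}\cup\overline{C_x(\zeta)}$. This has probability $O(\varepsilon)$, uniformly in $n$. Choosing first $\varepsilon$ and then $m$, we obtain tightness.

\emph{The limit.} Let $\mathbb T$ be the set of nonnegative rational multiples of $t_*$. Consider the random elements consisting of:
\begin{itemize}
\item all ring times of all clocks;
\item the configurations $\eta^{2n}_t$ and $\eta_t^{2n+1}$, $t\in\mathbb T$;
\item the integers $M^{2n}_{x,T}$ and $M_{x,T}^{2n+1}$, $x\in\Z^d$, $T\in\mathbb T$.
\end{itemize}
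They form a tight sequence in a countable product of Polish spaces. By the theorems of Prokhorov and Skorokhod, after passing to a subsequence and changing the probability space, we may assume that they converge almost surely. The approximating configurations are measurable functions of their clocks, so they still come from trajectories driven by these clocks. The limiting clocks have the original law. In particular, almost surely they ring at distinct times, none of which lies in $\mathbb T$.

Let $Y_t$, $t\in\mathbb T$, be the limit of $\eta_t^{2n}$. Fix $x$ and $T\in\mathbb T$, and set
\[
M=\sup_nM^{2n}_{x,T}<\infty,\qquad B=x+\Lambda_M.
\]
For $t\leq T$, the cluster $C_x(\eta^{2n}_t)$ and its boundary lie in $B$. This has two consequences. First, for $t\in\mathbb T\cap[0,T]$, we have $C_x(\eta^{2n}_t)=C_x(Y_t)$ for all large $n$. Second, by (T2), $C_x(\eta_t^{2n})$ changes on $[0,T]$ only when a clock in $B$ rings. Since the ring times converge, $C_x(Y_t)$ is constant between consecutive rings of the limiting clocks in $B$.

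As $x$ and $T$ are arbitrary, the limits
\[
\eta_t=\lim_{\mathbb T\ni t'\downarrow t}Y_{t'},\qquad t\geq0,
\]
exist and have cadlag coordinates. Moreover, $\eta_t=Y_t$ for $t\in\mathbb T$, and in particular $\eta_0=\zeta$.

We now check \eqref{rule} at $x$ and at a time $t\in(0,T)$. Choose $t'<t<t''$ in $\mathbb T\cap[0,T]$ so close to $t$ that $\eta_s\cap B$ is constant for $s\in[t',t)$, and that no limiting clock in $B$ rings in $[t',t'']\setminus\{t\}$. For large $n$, we then have
\[
C_x(\eta_{t-})=C_x(\eta^{2n}_{t'}),\qquad\one\{x\in\eta_t\}=\one\{x\in\eta^{2n}_{t''}\}.
\]
At most one limiting clock in $B$ rings at $t$. For large $n$, the corresponding approximating clock rings exactly once in $[t',t'']$, and no other approximating clock in $B$ rings there. Hence \eqref{rule} for $\eta^{2n}$ implies \eqref{rule} for $\eta$. Thus $(\eta_t)$ is a trajectory started from $\zeta$. In the same way, the odd indices yield a trajectory $(\eta_t')$ started from $\zeta$ and driven by the same clocks.

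\emph{Conclusion.} For $t\in\mathbb T$, the increments of the approximating clocks after $t$ are independent of the history up to $t$ of these clocks and of both approximating processes. This independence passes to the limit in finite-dimensional distributions. By right-continuity, it extends to all $t\geq0$. Hence $(\eta_t)$ and $(\eta'_t)$ are forest-fire processes. Since $t_*\in\mathbb T$, the bounds of Lemma \ref{parity} pass to the limit as well. The claim about the Fokker--Planck equation follows from Proposition \ref{mart}.\hfill$\square$

\section*{Appendix}

\subsection*{The proof of Proposition \ref{large}}

By \cite{D1}, for every $\lambda>0$ and every $\zeta$ without infinite clusters, there is a forest-fire process $(\eta_t)$ started from $\zeta$. Choose $\varepsilon>0$ such that
\[
\gamma:=(2d+1)(\varepsilon+2d/\lambda)<1.
\]
It suffices to prove that almost surely all trajectories started from $\zeta$ agree on $[0,\varepsilon]$. Indeed, $\eta_\varepsilon$ has no infinite cluster by \eqref{exp}, and it is independent of the later increments of the clocks, so the argument can be repeated.

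For a cluster $C$ of $\zeta$, let $\sigma_C$ be the time of the first lightning in $C$. We introduce space-time \emph{cells} of two kinds. Each cluster $C$ of $\zeta$ gives the cell $C\times[0,\min\{\sigma_C,\varepsilon\}]$. Each ring of $G_y$ at a time $s\leq\varepsilon$ gives the growth cell $\{y\}\times[s,\varepsilon]$. By (T3), if a site $x$ is occupied at a time $t\leq\varepsilon$ in some trajectory, then $(x,t)$ lies in a cell. We join two cells if they contain points $(x,t)$ and $(x',t)$ with $x$ and $x'$ equal or adjacent. The resulting graph is locally finite, and no two cells of the first kind are joined.

Consider self-avoiding paths in this graph. From a growth cell at $y$, the next growth cell is reached in one of two ways.
\begin{itemize}
\item It is reached directly. Its ring then lies in a space-time set of measure at most $(2d+1)\varepsilon$.
\item It is reached through one of at most $2d$ clusters $C$ with $y\in\overline C$. Its ring then lies in $\overline C\times[0,\sigma_C]$, a set of expected measure at most $(2d+1)/\lambda$.
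\end{itemize}
The times $\sigma_C$ of distinct clusters are independent of each other and of the growth clocks. Hence the expected number of self-avoiding paths that start from a growth cell at a given site and end at their $(n+1)$-th growth cell is at most $\varepsilon\gamma^n$. It follows that almost surely all components of the graph are finite.

Let $\mathcal U$ be the union of the cells of one component, and let $\mathcal U_t$ be its section at time $t$. In every trajectory, the cluster of a site of $\mathcal U_t$ is contained in $\mathcal U_t$, and likewise at $t-$. A site enters $\mathcal U_t$ either at time zero or at a ring of its growth clock, and in both cases it is then occupied. Therefore \eqref{rule} determines the trajectory on $\mathcal U$, by induction over the finitely many rings at its sites. Outside the cells, all trajectories are vacant. This completes the proof.\hfill$\square$

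\end{document}
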